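# The character of the Weil representation in even order and in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas computed the character of the Weil representation over finite and local fields of characteristic different from 2. Ladisch extended the finite case to abelian groups of odd order. We remove both restrictions at the prime 2. For every finite symplectic 2‑group we give a closed formula for the character in terms of one determinant and one trace, and an exact formula for the operators themselves. Together with Ladisch's theorem, this covers all finite abelian groups. Over a local field of characteristic 2 we compute the whole distribution character and show that it is not locally integrable.

## 1. Introduction

### 1.1 Previous results

Let $\gamma(q)$ be the Weil index of $x\mapsto\psi(\frac12q(x,x))$, and let $\gamma(a)$ be its value for $q(x,y)=axy$. For a symplectic space $V$ over a finite field of odd order, Thomas [T1, Theorem 1A] proved
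$$\operatorname{Tr}\rho(g)=|V^g|^{1/2}\,\gamma(1)^{r-1}\gamma(\det\sigma_g).\tag{1}$$
Here $V^g=\ker(g-1)$, $r=\operatorname{rank}(g-1)$, and $\sigma_g$ is the form $\langle(g-1)x,y\rangle$ on $V/V^g$. For a $2n$‑dimensional space over a real or non‑archimedean local field of characteristic $\ne2$, he proved [T1, Theorem 1C] that the character of the metaplectic double cover is
$$\operatorname{Tr}\rho(\tilde g)=\pm\,\gamma(1)^{2n-1}\gamma(\det(g-1))\,|\det(g-1)|^{-1/2}\qquad(\det(g-1)\neq0).\tag{2}$$
His Theorem 2A gives the sign by a Maslov index. See also [Ho, GH1, T2, AP].

The most general finite result I know is due to Ladisch [La]. Let $V$ be a symplectic abelian group of **odd** order. His formula is
$$\operatorname{Tr}\rho(g)=|V^g|^{1/2}\operatorname{sign}(\alpha)\gamma(-q).$$
Here $q$ is any nondegenerate symmetric form on $(g-1)V$, $\alpha$ is the automorphism comparing $q$ with the Wall form of $g$, and $\operatorname{sign}$ is the sign of a permutation.

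In characteristic 2 the representations were constructed in [We, Bl, GH2, GL]. The results on their traces that I know of, in characteristic 2 or even order, are partial:

* special subgroups, such as unitary groups over finite fields [Gé];
* rank one, namely matrix coefficients for $\mathrm{SL}_2(\mathbb Z)$ [St] and absolute values of traces at 2‑power level [Ko];
* the support of the Pauli expansion for $V=\mathbb F_2^{2n}$ [PRTC];
* the ordinary characters of the projective Clifford group [Ga], which include $|\operatorname{Tr}\rho|^2$ but not the phase of $\operatorname{Tr}\rho$.

I know of no analogue of (1) in even order, even for $V=\mathbb F_2^{2n}$, and no analogue of (2) in characteristic 2. This paper supplies both.

### 1.2 Finite groups of even order

Let $F/\mathbb Q_2$ be a finite unramified extension with ring of integers $O$ and Hilbert symbol $(\cdot,\cdot)$. Choose $\psi$ so that $\psi(aO)=1$ exactly when $a\in O$. Let $E$ be the orthogonal sum of $n$ symplectic planes with bases $e_i,e_i'$, where $\langle e_i,e_i'\rangle=2^{-a_i}$ and $a_i\ge1$. Put
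$$L=\sum_i(Oe_i+Oe_i'),\qquad \Lambda=\{x:\langle x,L\rangle\subset O\}\subset 2L,\qquad V=L/\Lambda\cong\bigoplus_i(O/2^{a_i})^2.$$
Every finite symplectic 2‑group arises in this way with $F=\mathbb Q_2$. The case where all $a_i=1$ is that of vector spaces over finite fields of characteristic 2, as in [GH2].

Let $b$ be the projection onto the span of the $e_i'$ along the span of the $e_i$, and put $\beta(x,y)=\langle x,by\rangle$. Let $w$ be the Heisenberg representation of $E$, normalized by
$$w(x)w(y)=\psi(\beta(x,y))\,w(x+y).$$
The vectors fixed by $w(\Lambda)$ form a space $\mathcal H_V$ of dimension $|V|^{1/2}$. On it, the $w(x)$ with $x\in L$ depend only on $x\in V$. They are the usual Weyl (Pauli) operators of $V$.

Let $K\subset\mathrm{Sp}(E)$ be the stabilizer of $L$, and let $\tilde K$ be its preimage in $\mathrm{Mp}(E)$. The **Weil representation of $V$** is the action $\rho_V$ of $\tilde K$ on $\mathcal H_V$. In §4 we show that it factors through a double cover of a finite group. We also show that, with the Weyl operators and scalars, it gives the whole Clifford group of $V$.

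For $g\in K$ put
$$\delta=g-1,\qquad \sigma(x,y)=\langle\delta x,y\rangle,\qquad N=\{m\in L:\delta m\in\Lambda\},$$
so that $V^g=N/\Lambda$. For $m\in N$ put
$$\chi(m)=\psi(\tfrac12\sigma(m,m)).$$
Let $v_1,\dots,v_r\in L$ lift a minimal generating set of the $O$‑module $V/V^g=L/N$. Define
$$A=\big(\langle\delta v_i,v_j\rangle\big),\qquad A'=\big(\langle\delta^2v_i,v_j\rangle\big),\qquad \tau=\operatorname{tr}\delta-\operatorname{tr}(A^{-1}A').$$
We will see that $A$ is invertible, that $\tau\in4O$, and that $\chi$ is a character $V^g\to\{\pm1\}$. An empty determinant is 1.

**Theorem A.** *Let $\tilde g\in\tilde K$ lie over $g$. If $\chi\neq1$, then $\operatorname{Tr}\rho_V(\tilde g)=0$. If $\chi=1$, then*
$$\boxed{\ \operatorname{Tr}\rho_V(\tilde g)=\pm\,|V^g|^{1/2}\,\gamma(1)^{r-1}\,\gamma\big((1+\tfrac{\tau}{2})\det A\big).\ }$$
*If all $a_i\ge2$, the factor $1+\tau/2$ may be omitted.*

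Like (1), this formula involves no Lagrangian. As in (2), the two signs belong to the two lifts of $g$.

The next theorem gives the sign, and in fact the whole operator. Put
$$X_0=\sum_i Ov_i,\qquad X_1=X_0\cap N,\qquad Z=\{z\in E:\sigma(z,X_0)=0\},\qquad \bar Z=Z/\ker\delta,$$
$$s(x,y)=\sigma(x,y)-\beta(\delta y,\delta x).$$
Let $\xi(\tilde g)$ be the standard unimodular coordinate on $\mathrm{Mp}(E)$, recalled in Lemma 1. When $\det\delta\neq0$, it is the phase of (2), which is the explicit function $\Theta_\ell$ of [T1, Theorem 2A].

**Theorem B.** *The form $s$ is symmetric, and it is nondegenerate on $\bar Z$. There is a unique $t\in V$ such that $\psi(\langle t,\cdot\rangle)$ is trivial on $X_0$ and equals $\chi$ on $N$. For every $\tilde g\in\tilde K$,*
$$\rho_V(\tilde g)=\frac{\varepsilon}{[L:N]^{1/2}}\sum_{x\in X_0/X_1}\psi\big(-\tfrac12s(x,x)\big)\,w(\delta x)\,w(t),\qquad \varepsilon=\frac{\xi(\tilde g)}{\gamma(s|_{\bar Z})}.\tag{3}$$
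*Let $R$ be the endomorphism of $E$ that is $0$ on $X_0$ and $\delta$ on $Z$. Then*
$$\varepsilon^2=\gamma(1)^{2r}\,\Big(-1,\ \big(1+\operatorname{tr}((1-b)R)\big)\det A\Big).\tag{4}$$
*In particular,*
$$\operatorname{Tr}\big(\rho_V(\tilde g)w(y)^{-1}\big)=\varepsilon\,|V^g|^{1/2}\,\psi\big(\beta(\delta x,t)-\tfrac12s(x,x)\big)$$
*if $y=\delta x+t$ in $V$ with $x\in X_0$, and this trace is zero for all other $y\in V$.*

### 1.3 Local fields of characteristic 2

Now let $F$ be a local field of characteristic 2, so that $\psi$ takes the values $\pm1$. On $E=F^n\times F^n$ put $\beta((x,y),(x',y'))=x\cdot y'$ and $Q(u)=\beta(u,u)$. The Heisenberg representation acts on $L^2(F^n)$ by the real operators
$$w(x,y)\phi(z)=\psi(y\cdot z)\phi(z+x).$$

Weil's pseudosymplectic group consists of the pairs $(g,f)$, where $g\in \mathrm O(Q)$ and $f$ is a quadratic form with polar form $\beta(gu,gv)-\beta(u,v)$. Its metaplectic double cover $G$ [We, Bl] is a totally disconnected locally compact group. It can be realized as the group of triples $\tilde g=(g,f,U)$, where $U=\rho(\tilde g)$ is a real unitary operator with
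$$Uw(u)U^{-1}=\psi(f(u))\,w(gu).$$

Let $\mathcal A=\{\sum c_iu_i^2\}\cong F^{2n}$ be the group of additive quadratic forms. The fibre $G_g$ over $g$ is a double cover of an $\mathcal A$‑torsor. A Haar measure on $\mathcal A$ therefore gives measures $\nu_g$ on the fibres, and $d\nu_g\,dg$ is a Haar measure on $G$.

Let $G_g^0\subset G_g$ be the subset on which $\psi\circ f$ is trivial on $E^g=\ker(g-1)$. Let $dm$ be the canonical Haar measure on $E^g$ defined in §2, and put
$$\mu_g(\varphi)=\int_{E^g}\int_{G_g}\varphi(\tilde g)\,\psi(f(m))\,d\nu_g(\tilde g)\,dm .$$

**Theorem C.** *The functional $\mu_g$ is a positive measure with support $G_g^0$. On $G_g^0$ the number $\xi$ of Lemma 1 is $\pm1$. For every $\varphi\in C_c^\infty(G)$, the operator $\rho(\varphi)$ has finite rank and*
$$\operatorname{Tr}\rho(\varphi)=\int_{\mathrm O(Q)}\int_{G_g^0}\varphi\,\xi\,d\mu_g\,dg .\tag{5}$$
*Consequently:*

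1. *Where $\det(g-1)\ne0$, the character is the locally constant function $\xi(\tilde g)\,|\det(g-1)|^{-1/2}$.*
2. *On the nonempty open set where $\dim E^g=1$, the character is a nonzero distribution supported on a set of measure zero. In particular, it is not a locally integrable function on $G$.*

**Sources of the method.** Expanding a Weil operator in Heisenberg operators goes back to Ward [Wa] and Howe, and is developed in [T2, AP, La]. Realizing finite Weil representations on lattice‑fixed vectors is standard; see [MVW] and [GL, Appendix B]. Splitting $g$ along a subspace on which $\sigma$ is nondegenerate is an idea of Wall [Wl]. The new step is to split along lifts of a *minimal* generating set of $V/V^g$. This turns the 2‑adic Gauss sum for the trace into a Weil index whose discriminant is a complementary minor. Formula (2) is used as an input.

## 2. The Weyl expansion

In this section $F$ is any non‑archimedean local field. Let $\beta$ be a bilinear form on $E$ such that $\langle x,y\rangle=\beta(x,y)-\beta(y,x)$ is nondegenerate. Let $w$ be the irreducible unitary representation with $w(x)w(y)=\psi(\beta(x,y))w(x+y)$. Give $E$ its self‑dual measure, and write $\perp$ for annihilators under $\psi(\langle\cdot,\cdot\rangle)$.

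Let $\Lambda$ be a compact open subgroup with $\psi(\beta(\Lambda,\Lambda))=1$, and let $P_\Lambda$ be the projection onto the vectors fixed by $w(\Lambda)$. By the lattice model, its image is the irreducible Heisenberg representation of the finite group $\Lambda^\perp/\Lambda$, and
$$P_\Lambda w(y)P_\Lambda=0\quad(y\notin\Lambda^\perp),\qquad \operatorname{Tr}(P_\Lambda w(y))=\frac{1_\Lambda(y)}{\operatorname{vol}\Lambda}.\tag{6}$$
The union of these images is the space $\mathcal S$ of smooth vectors.

For $g\in\mathrm{Sp}(E)$ put $\delta=g-1$, $Y=\delta E=(E^g)^\perp$ and $\bar E=E/E^g$. The form $\sigma(u,v)=\langle\delta u,v\rangle$ is nondegenerate on $\bar E$. We use three measures:

* $du$ is the self‑dual measure of $\sigma$ on $\bar E$.
* $dy$ is its image on $Y$ under $\delta$. It is dual to $du$ under $\langle\cdot,\cdot\rangle$.
* $dm$ is the measure on $E^g$ for which $dm\,du$ is the measure of $E$.

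If $E^g=0$, then $dm$ has mass $|\det\delta|^{-1/2}$.

The image of $\Lambda^\perp$ in $\bar E$ is the annihilator of $Y\cap\Lambda$, so it has volume $\operatorname{vol}(Y\cap\Lambda)^{-1}$. Since $\operatorname{vol}\Lambda^\perp=(\operatorname{vol}\Lambda)^{-1}$, we get
$$\operatorname{vol}(E^g\cap\Lambda^\perp)=\operatorname{vol}(Y\cap\Lambda)/\operatorname{vol}\Lambda.\tag{7}$$

The following lemma is known in characteristic $\neq2$ [T2, AP]. We give a proof valid in all characteristics.

**Lemma 1.** *Let $U$ be unitary with $Uw(u)U^{-1}=\psi(f(u))w(gu)$, where $f$ is a quadratic form and $\psi\circ f=1$ on $E^g$. There is a number $\xi$ with $|\xi|=1$ such that, weakly on $\mathcal S$,*
$$U=\xi\int_{\bar E}Uw(u)U^{-1}w(u)^{-1}\,du.$$
*For all sufficiently small $\Lambda$, we have $\operatorname{Tr}(UP_\Lambda)=\xi\operatorname{vol}(E^g\cap\Lambda^\perp)$.*

*Proof.* Call the integrand $C(u)$. It equals $\psi(f(u)-\beta(\delta u,u))\,w(\delta u)$ and satisfies
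$$C(v+u)=Uw(v)U^{-1}\,C(u)\,w(v)^{-1}.$$
Since $C=1$ on $E^g$, it descends to $\bar E$. So $C(u)=k(y)w(y)$ with $y=\delta u$, where $k$ is locally constant on $Y$ and $k(0)=1$.

By (6), matrix coefficients of smooth vectors have compact support. Hence $T=\int C(u)\,du$ is defined as a sesquilinear form on $\mathcal S$. The operator $U$ preserves $\mathcal S$, and the displayed identity shows that $U^{-1}T$ is invariant under $w(E)$. Schur's lemma, applied to the image of each $P_\Lambda$, gives $T=cU$ for a scalar $c$.

Take $\Lambda$ so small that $k=1$ on $Y\cap\Lambda$, and put $P=P_\Lambda$. By (6),
$$c\operatorname{Tr}\big(Pw(u)Uw(u)^{-1}\big)=\frac1{\operatorname{vol}\Lambda}\int_{Y\cap\Lambda}\psi(\langle u,y\rangle)\,dy.\tag{8}$$
On the other hand,
$$c\operatorname{Tr}P=\operatorname{Tr}(PU^{-1}T)=\int_{\bar E}\operatorname{Tr}\big(Pw(u)U^{-1}w(u)^{-1}\big)\,du.$$
Multiply this by $\bar c$ and insert the complex conjugate of (8). Fourier inversion gives $|c|^2\operatorname{Tr}P=(\operatorname{vol}\Lambda)^{-1}=\operatorname{Tr}P$. So $|c|=1$, and we put $\xi=c^{-1}$. The last assertion follows from (7) and from (8) at $u=0$. ∎

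For the rest of this section suppose $\operatorname{char}F\ne2$. Put $W(x)=\psi(\frac12\beta(x,x))w(x)$. Then
$$W(x)W(y)=\psi(\tfrac12\langle x,y\rangle)W(x+y),\qquad \rho(\tilde g)W(x)\rho(\tilde g)^{-1}=W(gx).$$
Lemma 1 applied to $U=\rho(\tilde g)$ defines $\xi(\tilde g)$.

The identity $\gamma(a)\gamma(a')=(a,a')\gamma(1)\gamma(aa')$ [We; T1, §3.1] gives
$$\gamma(q)^2=\gamma(1)^{2\dim q}\,(-1,\det q).\tag{9}$$

On a compact subset of $\{\det\delta\neq0\}$, the smallness required of $\Lambda$ in Lemma 1 is uniform. Also $\operatorname{Tr}\rho(\varphi)=\lim_\Lambda\operatorname{Tr}(\rho(\varphi)P_\Lambda)$ for a test function $\varphi$. So the character equals $\xi\,|\det\delta|^{-1/2}$ where $\det\delta\ne0$. Since $\det\sigma=\det\delta$ modulo squares, (2) and (9) give
$$\xi(\tilde g)^2=\gamma(1)^{4n}(-1,\det\sigma)\qquad(\det\delta\ne0).\tag{10}$$

**Lemma 2.** *Assume that $\psi(aO)=1$ exactly when $a\in O$. Let $q$ be a nondegenerate symmetric form, $J$ a lattice with $q(J,J)\subset O$, and $D$ its dual lattice. Suppose that $\psi(q(z_0,m)+\frac12q(m,m))=1$ for all $m\in J$. Then, for the self‑dual measure,*
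$$\int_{z_0+D}\psi(-\tfrac12q(z,z))\,dz=\gamma(q)^{-1}.$$

*Proof.* The integral over any sufficiently large lattice is $\gamma(q)^{-1}$ [We]. Translating $z$ by $m\in J$ multiplies the integrand by $\psi(-q(z-z_0,m))$. So each coset of $J$ outside $z_0+D$ contributes zero. ∎

## 3. Proof of Theorems A and B

We return to the setting of §1.2. Write $C^*$ for the symplectic adjoint of an endomorphism $C$. Then $b^*=1-b$, and $b$ preserves $L$ and $\Lambda$. Therefore
$$\beta(L,\Lambda),\ \beta(\Lambda,L)\subset O,\qquad \beta(\Lambda,\Lambda),\ \langle\Lambda,\Lambda\rangle\subset2O.$$
In particular $W=w$ on $\Lambda$, so $\tilde K$ does preserve $\mathcal H_V$.

Because $g$ is symplectic,
$$\sigma(v,u)=\sigma(u,v)+\langle\delta u,\delta v\rangle.\tag{11}$$
It follows that $s$ is symmetric. Direct calculation gives
$$s(u,v)=\sigma(u,\,v+b^*\delta v),\qquad W(gu)W(-u)=\psi(-\tfrac12s(u,u))\,w(\delta u).\tag{12}$$

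We have $\sigma(N,L)\subset O$ by the definition of $N$. We also have $\sigma(L,N)\subset O$, because $\sigma(x,m)=-\langle x,g^{-1}\delta m\rangle$. By (11), $\chi$ is then a $\{\pm1\}$‑valued character of $N$. It is trivial on $\Lambda$, and $\chi(m)=\psi(\frac12s(m,m))$ for $m\in N$.

### Step 1. Splitting the lattice

Let $X=FX_0$.

**Lemma 3.**

1. *$X_1=\{x\in X:\sigma(x,X_0)\subset O\}$, and $X_1\subset2X_0$. The matrix $A$ is invertible, and $E=X\oplus Z$.*
2. *$L=X_0\oplus Z_0$ and $N=X_1\oplus Z_0$, where $Z_0=Z\cap N$.*
3. *The map $R=\delta\circ\mathrm{pr}_Z$ sends $L$ into $\Lambda$, the map $1+R$ is symplectic, and $\operatorname{tr}R=\tau$.*

*Proof.* (1) The $v_i$ form a basis of $L/(N+2L)$. So they are linearly independent, $L=X_0+N$, and $X_1\subset2X_0$.

Every $x\in X_1$ satisfies $\sigma(x,X_0)\subset O$. Conversely, suppose $x\in X_0$ and $\sigma(x,X_0)\subset O$. Then $\sigma(x,L)\subset O$, so $x\in X_1\subset 2X_0$. If some $x\in X\setminus X_0$ had this property, then so would a multiple $2^jx\in X_0\setminus2X_0$, which we have just excluded.

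This proves the description of $X_1$. Since $X_1$ contains no line, $\sigma$ is nondegenerate on $X$. Hence $A$ is invertible and $E=X\oplus Z$.

(2) For $m\in N$ we have $\sigma(\mathrm{pr}_Xm,X_0)=\sigma(m,X_0)\subset O$. So $\mathrm{pr}_Xm\in X_1$, and hence $\mathrm{pr}_Zm\in Z_0$. This gives the decomposition of $N$. The decomposition of $L=X_0+N$ follows.

(3) We have $RL=\delta Z_0\subset\Lambda$. The map $1+R$ is the identity on $X$ and equals $g$ on $Z$. It is symplectic because $\langle gz,x\rangle=\langle z,x\rangle$ for $z\in Z$ and $x\in X$. Finally,
$$\mathrm{pr}_Xu=\sum_{i,j}\sigma(u,v_j)(A^{-1})_{ji}\,v_i,$$
so $\operatorname{tr}(\delta\circ\mathrm{pr}_X)=\operatorname{tr}(A^{-1}A')$. ∎

On $\bar E=X\oplus\bar Z$ the form $\sigma$ is block triangular. So $\sigma$ is nondegenerate on $\bar Z$, the measure $du$ is the product of the self‑dual measures on $X$ and $\bar Z$, and
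$$\det\sigma=\det A\cdot\det(\sigma|_{\bar Z}).\tag{13}$$
Since $X_1$ is dual to $X_0$ and has index $[L:N]$ in it, $\operatorname{vol}X_1=[L:N]^{-1/2}$.

Put $D=\{z\in\bar Z:\sigma(z,Z_0)\subset O\}$. Then
$$\{u\in\bar E:\sigma(u,L)\subset O\}=X_1\oplus D,\qquad \{u\in\bar E:\sigma(u,N)\subset O\}=X_0\oplus D.\tag{14}$$
The first equality follows by pairing with $X_0$ and then with $Z_0$. In the second, the right side is contained in the left side, and both contain $X_1\oplus D$ with index $[L:N]$. The first equality also shows that $\delta D\subset\Lambda$.

### Step 2. The symmetric form on $\bar Z$

By (12), for $z,z'\in Z$ we have $s(z,z')=\sigma(z,hz')$, where
$$h=1+\mathrm{pr}_Z\,b^*\delta|_Z.$$
The map $h$ fixes $E^g$ pointwise. Since $\delta Z_0\subset\Lambda\subset2L$, we have $(h-1)Z_0\subset2Z_0$. Thus $hZ_0=Z_0$.

It follows that $s$ is nondegenerate on $\bar Z$ and has the same self‑dual measure as $\sigma$. Moreover, $D$ is the $s$‑dual of the image of $Z_0$, and
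$$\det(s|_{\bar Z})=\det(\sigma|_{\bar Z})\det h,\qquad \det h\equiv1+\operatorname{tr}(b^*R)\pmod 4.\tag{15}$$

### Step 3. The operator

The character $\chi$ is trivial on $X_1$, because $X_1\subset2X_0$ and $\sigma(X_1,X_0)\subset O$. It is also trivial on $Z_0\cap E^g$. So we can choose $z_0\in\bar Z$ with $\psi(\sigma(z_0,m))=\chi(m)$ for all $m\in Z_0$.

Put $t=\delta z_0$. Then $\psi(\langle t,\cdot\rangle)$ is trivial on $X_0$ and equals $\chi$ on $N$. In particular it is trivial on $\Lambda$, so $t\in L$. The class of $t$ in $V$ is unique because $L=X_0+N$.

By Lemma 1, (6) and (12), we have on $\mathcal H_V$
$$\rho_V(\tilde g)=\xi(\tilde g)\int_{\{u\in\bar E\,:\,\delta u\in L\}}\psi(-\tfrac12s(u,u))\,w(\delta u)\,du.$$
For $u$ in this domain and $m\in N$, we have $s(u,m)\equiv\sigma(u,m)\pmod O$. So translation by $m$ multiplies the integrand by
$$\chi(m)\,\psi(-\sigma(u,m))=\psi(-\sigma(u-z_0,m)).$$
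Average over the image of $N$ in $\bar E$. By (14), only the points $u=x+z$ with $x\in X_0$ and $z\in z_0+D$ contribute.

For these points, $s(z,x)=-\beta(\delta x,\delta z)$ and $\delta z\equiv t\pmod\Lambda$. The integrand therefore factors as
$$\psi(-\tfrac12s(x,x))\,w(\delta x)\,w(t)\cdot\psi(-\tfrac12s(z,z)).$$
The first factor depends only on $x$ modulo $X_1$. The second integrates to $\gamma(s|_{\bar Z})^{-1}$ by Lemma 2, with $J$ the image of $Z_0$. That lemma applies because
$$\psi\big(s(z_0,m)+\tfrac12s(m,m)\big)=\chi(m)^2=1\qquad(m\in Z_0).$$
This proves (3).

The trace formula in Theorem B follows. Indeed, $x\mapsto\delta x$ is injective from $X_0/X_1$ to $V$, and $w(y)$ has trace zero on $\mathcal H_V$ for every nonzero $y\in V$.

### Step 4. The square of $\varepsilon$

Suppose first that $\det\delta\neq0$. By (9), (10), (13) and (15),
$$\varepsilon^2=\frac{\gamma(1)^{4n}\,\big(-1,\ \det A\,\det(\sigma|_Z)\big)}{\gamma(1)^{2(2n-r)}\,\big(-1,\ \det(\sigma|_Z)\det h\big)}=\gamma(1)^{2r}\,(-1,\ \det A\,\det h).$$
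For $a\in O$ we have
$$(-1,1+2a)_F=\big(-1,\ \mathrm N_{F/\mathbb Q_2}(1+2a)\big)_{\mathbb Q_2}=(-1)^{\operatorname{Tr}_{F/\mathbb Q_2}a}.\tag{16}$$
So only $\det h$ modulo 4 matters, and (15) gives (4).

Now let $\tilde g$ be arbitrary, and let $\tilde g'$ be close to it. Then $g'$ has the same $N$, so we may use the same $v_i$. It also has the same $\chi$, the same $t\in V$, and the same summands in (3). Moreover $\rho_V(\tilde g')=\rho_V(\tilde g)$, since $\rho_V$ is a continuous finite‑dimensional representation of a profinite group. Hence $\varepsilon$ is constant near $\tilde g$.

The right side of (4) is also constant near $g$, because $A$ and $R$ vary continuously. The elements with $\det(g'-1)\ne0$ are dense in $K$, so (4) holds for all $g$. This proves Theorem B. ∎

### Step 5. Removing the Lagrangian

If $S=S^*$, then $\operatorname{tr}(bS)=\operatorname{tr}(b^*S)$, so $\operatorname{tr}S=2\operatorname{tr}(bS)$. Since $1+R$ is symplectic, $R+R^*=-R^*R$. Taking traces gives
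$$\tau=-\operatorname{tr}(bR^*R).\tag{17}$$
If an endomorphism maps $L$ into $\Lambda$, so does its adjoint, and both lie in $2\operatorname{End}(L)$. Hence $\tau\in4O$.

**Lemma 4.** *If $\chi=1$, then $(-1,\,1+\operatorname{tr}(b^*R))=(-1,\,1+\tau/2)$.*

*Proof.* For $m\in N$ and $a\in O$ we have $\psi(\frac12a^2\sigma(m,m))=\chi(am)=1$. Every element of $O$ is a square modulo 2, so $\sigma(m,m)\in2O$.

For $y\in L$ we have $\langle Ry,y\rangle=\sigma(z,z)$, where $z=\mathrm{pr}_Zy\in N$. Thus the $O$‑valued form $\langle Rx,y\rangle$ on $L$ is alternating modulo 2. Modulo 2 it is therefore the difference of an integral bilinear form and its transpose. This means that
$$R=C+C^*+2C'$$
for some endomorphisms $C,C'$ mapping $L$ into $\Lambda$.

Write $\operatorname{tr}C=2a$ with $a\in O$. Then
$$\operatorname{tr}(b^*R)\equiv\operatorname{tr}(b^*C)+\operatorname{tr}(bC)=2a\pmod4.$$
By (17),
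$$-\tau\equiv\operatorname{tr}\big(b(C+C^*)^2\big)=\operatorname{tr}(C^2)+\operatorname{tr}(CC^*)\pmod8.$$
Here $\operatorname{tr}(CC^*)=2\operatorname{tr}(bCC^*)\in8O$. Since $C\in2\operatorname{End}(L)$, we also have $\operatorname{tr}(C^2)\equiv(\operatorname{tr}C)^2\pmod 8$. Hence $\tau/2\equiv2a^2\pmod4$.

The elements $a$ and $a^2$ have the same absolute trace modulo 2, so (16) finishes the proof. ∎

*Proof of Theorem A.* For $x\in X_0$, the character $\psi(\langle\delta x+t,\cdot\rangle)$ restricts to $\chi$ on $N$. If $\chi\ne1$, then $\delta x+t\neq0$ in $V$ for every $x$, and the trace of (3) is zero.

If $\chi=1$, then $t=0$ in $V$, and the trace is $\varepsilon|V^g|^{1/2}$. By (4), Lemma 4 and (9),
$$\varepsilon^2=\Big(\gamma(1)^{r-1}\,\gamma\big((1+\tfrac\tau2)\det A\big)\Big)^2.$$
If all $a_i\geq2$, then $\Lambda\subset4L$. Now (17) gives $\tau\in16O$, so $1+\tau/2$ is a square. ∎

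## 4. All finite abelian groups

The Clifford group of $V$ is the group of unitary operators on $\mathcal H_V$ that normalize the group of unit scalar multiples of Weyl operators.

**Proposition 5.**

1. *Let $K'=\{g\in K:(g-1)L\subset2\Lambda\}$. Then $\rho_V$ factors through a double cover of the finite group $K/K'$. If all $a_i=a$, this finite group is $\mathrm{Sp}_{2n}(O/2^{a+1})$.*
2. *Let $F=\mathbb Q_2$. Then $K\to\mathrm{Sp}(V)$ is onto. Every Clifford operator is a scalar multiple of some $\rho_V(\tilde g)w(y)^{-1}$.*
3. *Let $F=\mathbb Q_2$ and $V\neq0$. Then the double cover in (1) does not split. So the sign in Theorem A cannot be removed by a splitting, as it is in odd order.*

*Proof.* (1) For $g\in K'$ we have $r=0$, $\chi=1$ and $R=g-1\in4\operatorname{End}(L)$. By Theorem B, $\rho_V(\tilde g)=\pm1$. The lifts acting by $+1$ form a normal subgroup of $\tilde K$ that maps isomorphically onto $K'$. The quotient by this subgroup is the required double cover.

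(2) Order the exponents so that $a_1\ge\dots\ge a_n$, and let $\bar g\in\mathrm{Sp}(V)$. Lift $\bar ge_1$ and $\bar ge_1'$ to $e,e'\in L$. Then $\langle e,e'\rangle\equiv2^{-a_1}\pmod{\mathbb Z_2}$. Multiplying $e'$ by a unit congruent to 1 modulo $2^{a_1}$ makes this an equality, and does not change the class of $e'$ in $V$.

Since $\langle L,L\rangle\subset2^{-a_1}\mathbb Z_2$, the lattice $L$ is the orthogonal sum of $\mathbb Z_2e+\mathbb Z_2e'$ and a lattice $L'$. The image of $L'$ in $V$ is the orthogonal complement of $\bar ge_1,\bar ge_1'$. This complement is killed by $2^{a_2}$, so $\langle L',L'\rangle\subset2^{-a_2}\mathbb Z_2$. Continuing inside $L'$, we obtain a basis of $L$ with the original Gram matrix. This basis defines a lift of $\bar g$ to $K$.

A Clifford operator that induces the identity on $V$ multiplies the Weyl operators by a character of $V$. By Schur's lemma it is a scalar multiple of a Weyl operator. This proves the second assertion.

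(3) Let $g$ be $-1$ on the first plane and $1$ on the others. Then $g^2=1$ and $\chi=1$. If $a_1\ge2$, then $r=2$, $\tau=0$, and $\det A$ is a square. If $a_1=1$, then $r=0$ and $\tau=-4$. Since $\gamma(1)^4=(-1,-1)=-1$, Theorem A gives $(\operatorname{Tr}\rho_V(\tilde g))^2=-|V^g|$ in both cases. The trace is not real, so neither lift of $g$ has square 1. ∎

A finite abelian group with a nondegenerate alternating bicharacter is the orthogonal sum of its 2‑part and its odd part. Its Weil representation is the tensor product of the Weil representations of the two parts. **So Theorems A and B, multiplied by Ladisch's formula for the odd part, give the character for every finite symplectic abelian group.**

**Example.** Take $F=\mathbb Q_2$ and $\psi(x)=e^{2\pi i\{x\}}$, so that $\gamma(1)=e^{\pi i/4}$. Write $\det A=2^kd$ with $d\in\mathbb Z_2^\times$. The trace is nonzero exactly when $\langle gm,m\rangle$ is even for all $m\in N$, and then
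$$(\operatorname{Tr}\rho_V(\tilde g))^2=|V^g|\;i^{\,r}\,(-1)^{(d-1)/2+\tau/4}.$$

* For $V=(\mathbb Z/2)^2$ and the transvection $e_1'\mapsto e_1'+e_1$, this gives $2i$. The operator is $\pm\operatorname{diag}(1,i)$, of trace $\pm(1+i)$.
* For $V=(\mathbb Z/4)^2$ and a quarter turn, it gives $-2$. The operator is $\pm e^{\pi i/4}$ times the Fourier matrix $\frac12(i^{jk})$, or the inverse of this, and has trace $\pm i\sqrt2$.

## 5. Proof of Theorem C

For $\alpha\in\mathcal A$, the function $\psi\circ\alpha$ is a character of $E$. Write it as $\psi(\langle v_\alpha,\cdot\rangle)$. The continuous homomorphism $\alpha\mapsto v_\alpha$ is dual to the closed embedding $u\mapsto(u_i^2)_i$ of $E$ into $F^{2n}$. It is therefore surjective, and hence open. Put
$$\mathcal A_g=\{\alpha:v_\alpha\in Y\},\qquad Y=(g-1)E.$$

Let $\mathcal A_0\subset\mathcal A$ be a compact open subgroup, so small that its image $\Lambda\subset E$ satisfies $\psi(\beta(\Lambda,\Lambda))=1$. Regard $\mathcal A_0$ as a subgroup of $G$ by $\alpha\mapsto(1,\alpha,w(v_\alpha))$. Right multiplication by $\alpha$ sends $(g,f,U)$ to $(g,f+\alpha,Uw(v_\alpha))$. Put $P=P_\Lambda$.

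**The measure.** By the definition of $\mu_g$,
$$\mu_g(\tilde g\mathcal A_0)=\operatorname{vol}(\mathcal A_0)\int_{E^g\cap\Lambda^\perp}\psi(f(m))\,dm.\tag{18}$$
The form $f$ is additive on $E^g$. So (18) equals $\operatorname{vol}(\mathcal A_0)\operatorname{vol}(E^g\cap\Lambda^\perp)$ if $\psi\circ f$ is trivial on $E^g\cap\Lambda^\perp$, and it is zero otherwise.

The characters of $E^g$ that are trivial on $E^g\cap\Lambda^\perp$ are exactly the $\psi(\langle\lambda,\cdot\rangle)$ with $\lambda\in\Lambda$. Hence (18) is nonzero exactly when $\tilde g\mathcal A_0$ meets $G_g^0$. Thus $\mu_g$ is a positive measure with support $G_g^0$. It is invariant under right translation by $\mathcal A_0\cap\mathcal A_g$.

On $G_g^0$, Lemma 1 applies. The operators $U$ and $P_\Lambda$ are real, so the last assertion of that lemma gives $\xi=\pm1$.

**Formula (5).** Choose $\mathcal A_0$ so that $\varphi$ is right $\mathcal A_0$‑invariant. Then $\rho(\varphi)=\rho(\varphi)P$ has finite rank, and
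$$\operatorname{Tr}\rho(\varphi)=\int_{\mathrm O(Q)}\int_{G_g}\varphi(\tilde g)\operatorname{Tr}(UP)\,d\nu_g\,dg.$$
On each fibre, $\varphi$ is a finite linear combination of indicator functions of cosets of $\mathcal A_0$. So it suffices to prove
$$\operatorname{vol}(\mathcal A_0)\operatorname{Tr}(UP)=\int_{\tilde g\mathcal A_0\cap G_g^0}\xi\,d\mu_g.\tag{19}$$

Suppose the coset misses $G_g^0$. Then $\psi(f(m))=-1$ for some $m\in E^g\cap\Lambda^\perp$. The operator $w(m)$ commutes with $P$ and anticommutes with $U$. So both sides of (19) vanish.

Otherwise we may assume $\tilde g\in G_g^0$. Then $\tilde g\mathcal A_0\cap G_g^0=\tilde g(\mathcal A_0\cap\mathcal A_g)$. By Lemma 1,
$$U=\int_Y\kappa(y)w(y)\,dy$$
with $\kappa$ locally constant and $\kappa(0)=\xi(\tilde g)$.

Let $\alpha\in\mathcal A_0\cap\mathcal A_g$. The corresponding expansion of $Uw(v_\alpha)$ has coefficient $\kappa(v_\alpha)\psi(\beta(v_\alpha,v_\alpha))=\kappa(v_\alpha)$ at $0$. Taking traces against $P_{\Lambda'}$ for very small $\Lambda'$ shows that $\xi(\tilde g\alpha)=\kappa(v_\alpha)$.

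The map $\alpha\mapsto v_\alpha$ sends $\mathcal A_0\cap\mathcal A_g$ onto $Y\cap\Lambda$. By (18) and the invariance of $\mu_g$, the right side of (19) is therefore
$$\operatorname{vol}(\mathcal A_0)\,\frac{\operatorname{vol}(E^g\cap\Lambda^\perp)}{\operatorname{vol}(Y\cap\Lambda)}\int_{Y\cap\Lambda}\kappa(y)\,dy.$$
By (7) and (6), this equals $\operatorname{vol}(\mathcal A_0)\operatorname{Tr}(UP)$. This proves (5).

**Assertion 1.** If $E^g=0$, then $\mu_g=|\det(g-1)|^{-1/2}\nu_g$, which gives the stated function. Locally it equals the continuous function $\operatorname{Tr}(UP_\Lambda)$ for one fixed small $\Lambda$. Since $\xi=\pm1$, it is locally constant.

**Assertion 2.** The parity of $\dim E^g$ is the Dickson invariant, which is locally constant on $\mathrm O(Q)$. The condition $\dim E^g\le1$ is open. So the set $\Omega\subset G$ where $\dim E^g=1$ is open.

It is nonempty. To see this, exchange $x_1$ and $y_1$, and act by $\operatorname{diag}(c,c^{-1})$, with $c\ne0,1$, on each of the other planes.

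On $\Omega$ the line $E^g$ varies continuously, so the union $\Omega^0$ of the sets $G_g^0$ is closed in $\Omega$. Since $Y\neq E$, the closed subgroup $\mathcal A_g$ is not open in $\mathcal A$, and so has measure zero. By Fubini's theorem, $\Omega^0$ has measure zero. By (5), the character on $\Omega$ is supported on $\Omega^0$.

Finally, take $\tilde g\in\Omega^0$. By Lemma 1, $\operatorname{Tr}(UP)\neq0$ for a sufficiently small $\mathcal A_0$. This function on $G$ is real, continuous and right $\mathcal A_0$‑invariant. So it has constant sign on some compact open right $\mathcal A_0$‑invariant neighbourhood of $\tilde g$ in $\Omega$. The character is nonzero on the indicator function of that neighbourhood. ∎
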